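\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\der}{\mathbf{D}}
\newcommand{\shom}{\mathcal{H}om}
\DeclareMathOperator{\Sing}{SS}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
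\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\dt}{dimtot}

\title[The localization formula for characteristic cycles]{The localization formula for characteristic cycles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, the characteristic cycle of a constructible sheaf determines the characteristic cycles of its restrictions. In positive characteristic this is false because of wild ramification, and Saito's pull-back formula requires a transversality condition which the fixed locus of a torus rarely satisfies. We prove a localization formula for the restriction of a $\gm$-equivariant $\ell$-adic sheaf to the fixed locus, with no assumption on the ramification, the weights or the characteristic. It is an equality of cycles when the fixed part of the singular support has at most the expected dimension, and an equality in Borel--Moore homology in general. An example shows that no formula at the level of cycles can hold in general. We deduce a local index formula at isolated fixed points, and a Milnor formula for invariant functions at characteristic points which need not be isolated.
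\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{State of the art}
The \textit{characteristic cycle} $\CC(A)$ of a constructible complex $A$ on a smooth variety $X$ is a cycle on $T^*X$ whose multiplicities count vanishing cycles. Over $\mathbb{C}$, Kashiwara's local index theorem says that it carries the same information as the function $x\mapsto\chi(A_x)$, see \cite[Chapter IX]{KS}. Hence it determines the characteristic cycle of the restriction of $A$ to any smooth subvariety. For the fixed locus of a torus, the answer takes the shape of the localization formula of \cite{AB}. Versions of it appear in Weber's work on Chern--Schwartz--MacPherson classes \cite{Web}, in the Lagrangian residues of Maulik and Okounkov \cite{MO}, and in \cite{AMSS}.

In characteristic $p>0$, the singular support $\Sing(A)$ was constructed by Beilinson \cite{Bei} and the characteristic cycle by Saito \cite{Sai17}. Here $\Sing(A)$ need not be Lagrangian, and $\CC(A)$ does not determine $\chi(A_x)$, even on a curve (example \ref{ex:curve}). Saito's formula for a pull-back \cite[Theorem 7.6]{Sai17} assumes that the morphism is properly transversal to $\Sing(A)$, and his Milnor formula assumes that the characteristic point is isolated. Later work treats proper direct images \cite{Abe}, and classes attached to a non-isolated characteristic locus as a whole \cite{YZ}. Recently Saito, Xiong and Yang \cite{Sai26,SXY} have recovered $\Sing(A)$ and the cohomology class of $\CC(A)$ by microlocalization. Concerning $\gm$-actions, the closest result known to us is that of Zhou \cite{Zho}, who shows that the Fourier transform preserves the characteristic cycle of a monodromic sheaf on a vector space. These works leave the following question open.

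\begin{problem}[Localization of characteristic cycles]
Let $\gm$ act on a smooth variety $X$ in characteristic $p$, let $i\colon X^0\to X$ be the fixed locus, and let $A$ be an equivariant $\ell$-adic complex, possibly wildly ramified. Does $\CC(A)$ determine $\CC(i^*A)$, and by what formula? Does it determine the total dimension of the vanishing cycles of an invariant function at a fixed point?
\end{problem}

We approach it through the \textit{hyperbolic localization} $LA$ of Braden \cite{Bra,DG}, which is obtained by restricting $A$ to the attractor and integrating down to $X^0$. By a theorem of Richarz \cite{Ric}, the functor $L$ commutes with nearby cycles, which $i^*$ does not do in general. This gives control on the singular support of $LA$. The multiplicities are then found by letting the equivariant parameter act on the microlocal construction of \cite{SXY}.

\subsection*{Main results}
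Let $Y$ be a connected component of $X^0$, of dimension $d$, and let $w_1,\dots,w_c$ be the weights of its normal bundle $N$. The fixed locus of $T^*X$ over $Y$ is $T^*Y$. A $\gm$-stable cycle on $T^*X$ has a localization $\loc_Y$, which is a Laurent polynomial in the equivariant parameter $u$. It also has an \textit{equivariant multiplicity} $\varepsilon_W\in\mathbb{Q}$ along each fixed component $W$. These notions are recalled in the appendix. Our main result is the following (see theorem \ref{thm:main}).

\begin{theorem*}
Let $A$ be an equivariant $\ell$-adic complex on $X$, and put $S_Y=\Sing(A)\cap T^*Y$. The complex $(LA)_{\mid Y}$ has its singular support in $S_Y$ and has the same characteristic cycle as $A_{\mid Y}$. The identity
\[
\CC(A_{\mid Y})=\eu(N^\vee)\cap\loc_Y\CC(A)
\]
holds in the Borel--Moore homology $H_*(S_Y)[u^{\pm1}]$. If $\dim S_Y\le d$, there is an equality of cycles
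\[
\CC(A_{\mid Y})=(-1)^c\,w_1\cdots w_c\sum_W\varepsilon_W(\CC(A))\,[W],
\]
where $W$ runs over the $d$-dimensional components of $S_Y$.
\end{theorem*}

The weights may be divisible by $p$. When $Y$ is a point, the dimension condition is automatic and we obtain a local index formula (corollary \ref{cor:index}). In general $S_Y$ may have dimension larger than $d$, and then no formula at the level of cycles exists: for each odd $p$ we construct an equivariant complex on $\aff^3$ with $\CC(A)=0$ and $\CC(i^*A)\ne0$ (proposition \ref{prop:sharp}). We do not know whether the homological identity lifts to the Chow group of $S_Y$.

The second part of the problem has the following answer (see theorem \ref{thm:milnor}).

\begin{theorem*}
Let $f\colon X\to\aff^1$ be invariant and let $K=df^{-1}(\Sing(A))$ be its characteristic locus. If $y$ is an isolated point of $K\cap X^0$, then
\[
-\dt\Phi_f(A)_y=\varepsilon_y\big(df^!\CC(A)\big),
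\]
whatever the dimension of $K$ at $y$.
\end{theorem*}

\subsection*{Another result}
The multiplicities are obtained from a statement in which no group appears (see theorem \ref{thm:ann}). It is deduced from the main theorems of the preprint \cite{SXY}.

\begin{theorem*}
Let $A$ be an $\ell$-adic complex on a smooth variety $X$. If a class $\gamma\in H^j(X)$ induces the zero morphism $A\to A[j]$, then $\gamma\cap\CC(A)=0$ in the Borel--Moore homology of $\Sing(A)$.
\end{theorem*}

\subsection*{Structure of the manuscript}
Section \S1 collects the results on characteristic cycles that we use. In section \S2, we state the localization theorem, compare $A$ with $LA$, and bound the singular support of $LA$. Section \S3 treats cohomology classes which act trivially on a complex. In section \S4, we finish the proof of the localization theorem and give the examples. Section \S5 is devoted to the Milnor formula. The appendix \S6 contains the definitions and facts about equivariant homology that are needed throughout.

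\section*{Conventions}

\subsection*{Spaces}
We work over an algebraically closed field $k$ of characteristic $p>0$. A variety is a separated $k$-scheme of finite type, and points are closed points. A smooth variety whose components have different dimensions is treated one component at a time. A line has weight $w$ if $t\in\gm$ acts on it by $t^w$. At a fixed point $x$, the weights of $T_x^*X$ are the opposites of those of $T_xX$.

\subsection*{Sheaves and homology}
We fix a prime $\ell\ne p$, a finite extension $E$ of $\mathbb{Q}_\ell$ and a non-trivial character $\psi\colon\mathbb{F}_p\to E^\times$, and we trivialize Tate twists. We write $\der(X)=D^b_c(X,E)$, and all functors are derived. The dualizing complex is $\omega_X$, and $H_j(X)=H^{-j}(X,\omega_X)$ is Borel--Moore homology. Chow groups have rational coefficients. A cycle and its classes are denoted by the same symbol.

\section{Singular supports and characteristic cycles}

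This section contains no new result. Let $X$ be smooth of dimension $n$. For $f\colon X\to\aff^1$ and $A\in\der(X)$, let $\Phi_f(A)$ be the cone of the specialization morphism $A_{\mid f^{-1}(0)}\to\Psi_f(A)$, extended by zero to $X$. When we consider its stalk at a point $y$, we normalize $f$ so that $f(y)=0$. The inertia group at $0$ acts on $\Phi_f(A)$, and $\Phi_f[-1]$ is perverse $t$-exact \cite[\S4]{Ill}. For a complex of representations of inertia, $\dt$ is the alternating sum of the dimensions plus the Swan conductors.

The following properties are proved in \cite{Bei,Sai17}. For $\ell$-adic coefficients, see \cite[\S5]{UYZ} and \cite{Bar}.

\begin{theorem}\label{thm:BS}
To $A\in\der(X)$ are attached a closed conical subset $\Sing(A)\subset T^*X$ of pure dimension $n$ and an $n$-cycle $\CC(A)$ supported on it, with the following properties.
\begin{enumerate}
\item The set $\Sing(A)$ is the union of the singular supports of the simple constituents of the perverse cohomology sheaves of $A$.
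\item The cycle $\CC$ is additive in distinguished triangles. If $A$ is perverse, then $\CC(A)$ is effective and its support is $\Sing(A)$.
\item Let $h\colon X'\to X$ be smooth of relative dimension $r$. Then $\Sing(h^*A)$ and $(-1)^r\CC(h^*A)$ are the pull-backs of $\Sing(A)$ and $\CC(A)$ to the subbundle $X'\times_XT^*X$ of $T^*X'$.
\item Let $i\colon Y\to X$ be a smooth closed subvariety and $B\in\der(Y)$. Then $\Sing(i_*B)$ and $\CC(i_*B)$ are the pull-backs of $\Sing(B)$ and $\CC(B)$ under $T^*X_{\mid Y}\to T^*Y$.
\item The complex $\Phi_f(A)$ is supported on $df^{-1}(\Sing(A))$. If $y$ is at most an isolated point of this set, the Milnor formula $-\dt\Phi_f(A)_y=(\CC(A),df)_y$ holds.
\end{enumerate}
\end{theorem}

\begin{ex}\label{ex:curve}
Let $j\colon\gm\to\aff^1$ be the inclusion and $E_0$ the skyscraper sheaf at $0$. The complexes $j_!\mathcal{L}_\psi(1/t)$ and $j_!E\oplus E_0[1]$ both have characteristic cycle $-[T^*_{\aff^1}\aff^1]-2[T^*_0\aff^1]$. Their stalks at $0$ have Euler characteristics $0$ and $-1$.
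\end{ex}

Next we recall the construction of \cite{Sai26,SXY}, which follows that of \cite{KS} over $\mathbb{C}$. Let $\delta\colon X\to X\times X$ be the diagonal and $\varpi\colon T^*X\to X$ the projection. Specialization along $\delta$, followed by the Fourier transform, is a triangulated functor
\[
\mu\colon\der(X\times X)\longrightarrow\der(T^*X),
\]
with an isomorphism of functors $\mu\circ\delta_*\simeq\varpi^*$. We ignore the Galois action that it carries. Put $\mathcal{H}_A=\shom(\pr_1^*A,\pr_2^!A)$, so that $\delta^!\mathcal{H}_A=\shom(A,A)$. By adjunction, the identity of $A$ and the evaluation give morphisms $\delta_*E\to\mathcal{H}_A\to\delta_*\omega_X$. Applying $\mu$, we get
\begin{equation}\label{eq:mu}
E\longrightarrow\mu(\mathcal{H}_A)\longrightarrow\varpi^*\omega_X.
\end{equation}

\begin{theorem}[{Saito--Xiong--Yang \cite[\S1]{SXY}}]\label{thm:SXY}
The support of $\mu(\mathcal{H}_A)$ is $S=\Sing(A)$. The class defined by \eqref{eq:mu} in $H^0_S(T^*X,\varpi^*\omega_X)=H_{2n}(S)$ is the class of $\CC(A)$.
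\end{theorem}

\section{Hyperbolic localization}

In this section we state the main theorem and prove its part about singular supports.

\subsection{Equivariant complexes}
For a $\gm$-variety $Z$, we write $\der_{\gm}(Z)=D^b_c([Z/\gm],E)$, see \cite{LO}. Singular supports and characteristic cycles of its objects are those of the underlying complexes on $Z$. Let $u\in H^2(B\gm,E)$ be the Chern class of the line of weight one. It defines a natural morphism $A\to A[2]$. The operations $h^*,h_*,h_!,h^!$ of an equivariant morphism $h$ commute with $u$ and with the forgetful functor.

\begin{defn}
An object $A\in\der_{\gm}(Z)$ is \textit{torsion} if $u^a\id_A=0$ for some $a\geq0$. A morphism is a \textit{$u$-isomorphism} if its cone is torsion.
\end{defn}

The four operations preserve torsion objects. The next lemma is the usual mechanism behind localization theorems, as in \cite{AB,GKM}.

\begin{lem}\label{lem:torsion}
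\begin{enumerate}
\item The morphism $u^a\colon A\to A[2a]$ is a $u$-isomorphism. If two of $\alpha,\beta,\beta\circ\alpha$ are $u$-isomorphisms, so is the third.
\item If $Z$ is smooth and has no fixed point, then $u$ is nilpotent in $H^*_{\gm}(Z)$. In particular, every object of $\der_{\gm}(Z)$ is torsion.
\end{enumerate}
\end{lem}

\begin{proof}
For an object $B$, consider the cohomological functor $h_B(A)=\big(\bigoplus_j\Hom(A,B[j])\big)[u^{-1}]$. If $A$ is torsion, all the $h_B(A)$ vanish, and the converse follows by taking $B=A$. So a morphism is a $u$-isomorphism if and only if every $h_B$ sends it to an isomorphism. This proves (1).

By \cite{Sum}, a smooth $\gm$-variety is covered by stable affine open subsets. On such a subset, the fixed locus is cut out by the homogeneous functions of non-zero weight. Under the hypothesis of (2), $Z$ is therefore covered by finitely many stable open subsets, each carrying an invertible function of some weight $w\ne0$. On this open subset $wu=0$, hence $u=0$ since $E$ has characteristic zero. If the cover has $r$ members, then $u^r=0$ on $Z$.
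\end{proof}

\begin{defn}
A complex $A\in\der(Z)$ is \textit{monodromic} if, after composing the action with $t\mapsto t^e$ for some $e\ge1$, all simple constituents of its perverse cohomology sheaves come from $\der_{\gm}(Z)$.
\end{defn}

Since $\gm$ is connected, a perverse sheaf comes from $\der_{\gm}(Z)$ as soon as its pull-backs under the action and the projection $\gm\times Z\to Z$ are isomorphic, and this property passes to subquotients. In particular, equivariant complexes are monodromic.

\subsection{Statement of the localization theorem}
From now on, $X$ is a smooth $\gm$-variety of dimension $n$. The fixed locus $i\colon X^0\to X$ and the attractor $X^+$ are smooth \cite{BB}. We denote by $e^+\colon X^+\to X$ the natural map, by $\pi^+\colon X^+\to X^0$ the limit map, and by $s^+\colon X^0\to X^+$ its section, which is a closed immersion. The hyperbolic localization functor is
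\[
L=(\pi^+)_!(e^+)^*\colon\der(X)\longrightarrow\der(X^0).
\]
Let $i_Y\colon Y\to X$ be a connected component of $X^0$, of dimension $d$, and put $L_YA=(LA)_{\mid Y}$. The normal bundle $N$ of $Y$ has non-zero weights $w_1,\dots,w_c$, where $c=n-d$. The weight decomposition gives
\begin{equation}\label{eq:split}
T^*X_{\mid Y}=T^*Y\oplus N^\vee,
\end{equation}
and identifies $T^*Y$ with the fixed locus of $T^*X$ over $Y$. The singular support of a monodromic complex is $\gm$-stable, and so are its components. Its characteristic cycle thus has an equivariant class, to which the constructions $\loc_Y$ and $\varepsilon_W$ of the appendix apply.

\begin{theorem}\label{thm:main}
Let $A\in\der(X)$ be monodromic and put $S_Y=\Sing(A)\cap T^*Y$.
\begin{enumerate}
\item We have $\Sing(L_YA)\subset S_Y$.
\item The cycles $\CC(i_Y^*A)$, $\CC(i_Y^!A)$ and $\CC(L_YA)$ are equal.
\item In $H_*(S_Y)[u^{\pm1}]$, we have
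\[
\CC(L_YA)=\eu(N^\vee)\cap\loc_Y\CC(A).
\]
\item Let $W$ be an irreducible component of $S_Y$. If $\dim W=d$, the multiplicity of $W$ in $\CC(i_Y^*A)$ is
\[
(-1)^c\,w_1\cdots w_c\cdot\varepsilon_W(\CC(A)).
\]
If $\dim W\ne d$, then $\varepsilon_W(\CC(A))=0$.
\end{enumerate}
\end{theorem}

Assertion (1) is proved at the end of this section, and the others in section \S4.

\begin{rmk}\label{rmk:reduction}
It is enough to prove the theorem for perverse objects of $\der_{\gm}(X)$. Indeed, composing the action with $t\mapsto t^e$ changes neither $X^0$ nor $X^+$, and it replaces $u$ by $eu$ in (3). So it does not affect the assertions. We then pass to simple constituents by theorem \ref{thm:BS}(1) and (2), because $L$ is triangulated and $\loc$ commutes with closed immersions.
\end{rmk}

\subsection{Comparison of a complex with its hyperbolic localization}

\begin{lem}\label{lem:compare}
Let $A\in\der_{\gm}(X)$. There are $u$-isomorphisms
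\[
LA\longrightarrow i^*A\longleftarrow i^!A
\qquad\text{and}\qquad
\alpha\colon A\longrightarrow i_*LA[2a]
\]
for some $a\ge0$.
\end{lem}

\begin{proof}
Let $j$ and $j^+$ be the inclusions of the complements of $X^0$ in $X$ and in $X^+$. The contraction lemma \cite{Bra,DG} says that $(s^+)^!\to(\pi^+)_!$ is an isomorphism on equivariant objects. We thus have morphisms
\[
\beta\colon LA\simeq(s^+)^!(e^+)^*A\to(s^+)^*(e^+)^*A=i^*A,\qquad i^!A\to i^*A,\qquad\eta\colon A\to i_*i^*A.
\]
Their cones are $(s^+)^*(j^+)_*(j^+)^*(e^+)^*A$, $\ i^*j_*j^*A$ and $j_!j^*A[1]$. All three are torsion by lemma \ref{lem:torsion}(2).

Let $B$ be the cone of $i_*\beta$, and choose $a$ with $u^a\id_B=0$. Since $u$ is natural, the composite of $u^a\eta\colon A\to i_*i^*A[2a]$ with $i_*i^*A[2a]\to B[2a]$ is zero. Hence $u^a\eta=i_*\beta[2a]\circ\alpha$ for some $\alpha$. This $\alpha$ is a $u$-isomorphism by lemma \ref{lem:torsion}(1).
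\end{proof}

\subsection{The interaction of hyperbolic localization with vanishing cycles}

\begin{theorem}[Richarz]\label{thm:richarz}
Let $f\colon X\to\aff^1$ be invariant, with restriction $f^0$ to $X^0$. For $A\in\der_{\gm}(X)$, there is an isomorphism $L\Phi_f(A)\simeq\Phi_{f^0}(LA)$ compatible with the action of inertia.
\end{theorem}

\begin{proof}
The base change morphisms for $(e^+)^*$ and $(\pi^+)_!$ give a morphism $L\Psi_f(A)\to\Psi_{f^0}(LA)$. It is an isomorphism by \cite[Theorem 3.3]{Ric}; the $\ell$-adic case follows by choosing an equivariant lattice, compare \cite[Theorem 6.1]{HR}. These base change morphisms are compatible with inertia and with specialization \cite[2.1.7]{Del}. On the special fiber they are isomorphisms by proper base change. We conclude by passing to cones.
\end{proof}

We shall test singular supports on $X^0$ with functions, and extend these to invariant functions on $X$. A similar device is used for cyclic groups over $\mathbb{C}$ in \cite{Tre}.

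\begin{lem}\label{lem:test}
Let $Y$ be smooth and affine of dimension $d$, let $C\subset T^*Y$ be closed of dimension at most $d$, and let $\xi\in T^*_yY$. There is a function $g$ on $Y$ such that $g(y)=0$, $dg(y)=\xi$ and $dg^{-1}(C)$ is finite.
\end{lem}

\begin{proof}
Embed $Y$ in an affine space with coordinates $t_j$, so that $y$ is the origin. Let $g_0$ be a linear form with $dg_0(y)=\xi$, and let $V$ be the span of the monomials of degrees $2$ and $3$. At a point $z\ne y$, choose $r$ with $t_r(z)\ne0$. The elements $t_r^2(t_j-t_j(z))$ of $V$ have differentials $t_r(z)^2dt_j$ at $z$, and these span $T_z^*Y$. Therefore all fibers of the map
\[
V\times(Y\smallsetminus y)\longrightarrow T^*(Y\smallsetminus y),\qquad(v,z)\longmapsto d(g_0+v)(z)
\]
have dimension $\dim V-d$. The preimage of $C$ has dimension at most $\dim V$, so its fiber over a general $v\in V$ is finite. We take $g=g_0+v$.
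\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(1)]
We may assume that $A\in\der_{\gm}(X)$. Let $\xi\in T^*_yY$ be a point of $\Sing(L_YA)$. A stable open subset of $X$ contains every point which flows into it, so $L$ commutes with restriction to such a subset. We may thus assume that $X$ is affine.

Choose $g$ as in lemma \ref{lem:test}, with $C=\Sing(L_YA)$. Some perverse cohomology sheaf $P$ of $L_YA$ has $\xi$ in its singular support. The cycle $\CC(P)$ is effective and meets the section $dg$ at the isolated point $\xi$, so $(\CC(P),dg)_y>0$. By the Milnor formula, $\Phi_g(P)_y\ne0$. By $t$-exactness, $y$ lies in the support of $\Phi_g(L_YA)$.

Lift $g$ to a function on $X$, and let $f$ be the component of weight zero of the lift. Then $f$ is invariant and $f_{\mid Y}=g$. The covector $df(y)$ is invariant, so it equals $\xi$ under \eqref{eq:split}. The set $K=df^{-1}(\Sing(A))$ is closed and stable, and it contains the support of $\Phi_f(A)$. If $z\in Y\smallsetminus K$, no point of $K$ flows to $z$. By theorem \ref{thm:richarz},
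\[
\Phi_g(L_YA)_z\simeq R\Gamma_c\big((\pi^+)^{-1}(z),(e^+)^*\Phi_f(A)\big)=0.
\]
Hence $\Phi_g(L_YA)$ is supported on $K\cap Y$. It follows that $y\in K$, that is, $\xi\in\Sing(A)$.
\end{proof}

\section{Cohomology classes acting trivially on a complex}

Here we show that a $u$-isomorphism does not change the localized class of the characteristic cycle. We begin with a statement for an arbitrary smooth variety $X$.

\begin{theorem}\label{thm:ann}
Let $A\in\der(X)$ and $\gamma\in H^j(X,E)$. If $\gamma\otimes\id_A\colon A\to A[j]$ is zero, then
\[
\varpi^*\gamma\cap\CC(A)=0\quad\text{in }H_{2n-j}(\Sing(A)).
\]
\end{theorem}

\begin{proof}
We regard $\gamma$ as a morphism $E\to E[j]$. Under the adjunction
\[
\Hom(\delta_*E,\mathcal{H}_A[j])=\Hom(E,\shom(A,A)[j])=\Hom(A,A[j]),
\]
the composite $\delta_*E\xrightarrow{\delta_*\gamma}\delta_*E[j]\to\mathcal{H}_A[j]$ corresponds to $\gamma\otimes\id_A$. So it is zero. We apply $\mu$ and use the isomorphism of functors $\mu\circ\delta_*\simeq\varpi^*$. This shows that the composite
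\begin{equation}\label{eq:zero}
E\xrightarrow{\ \varpi^*\gamma\ }E[j]\longrightarrow\mu(\mathcal{H}_A)[j]
\end{equation}
is zero. Let $\iota$ be the inclusion of $\Sing(A)$ in $T^*X$. By theorem \ref{thm:SXY}, we have $\mu(\mathcal{H}_A)=\iota_*\iota^!\mu(\mathcal{H}_A)$, and the class of $\CC(A)$ is the composite
\[
E\longrightarrow\mu(\mathcal{H}_A)\longrightarrow\iota_*\iota^!\varpi^*\omega_X.
\]
Its product with $\varpi^*\gamma$ factors through \eqref{eq:zero}, hence vanishes.
\end{proof}

\begin{prop}\label{prop:torsion}
Let $X$ be a smooth $\gm$-variety and let $B\in\der_{\gm}(X)$ satisfy $u^a\id_B=0$. Then $u^a\cap\CC(B)=0$ in $H^{\gm}_*(\Sing(B))$.
\end{prop}

\begin{proof}
Put $S=\Sing(B)$. We use the spaces $U_m$ and $X_m=(X\times U_m)/\gm$ of the appendix. Let $B_m$ be the pull-back of $B$ under $X_m\to[X/\gm]$. Then $u^a\id_{B_m}=0$, and $q^*B_m\simeq\pr_1^*B$, where $q\colon X\times U_m\to X_m$ is the quotient map.

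We apply theorem \ref{thm:BS}(3) to $q$ and to $\pr_1$, which have relative dimensions $1$ and $m+1$. It shows that the equivariant closed immersion
\[
(X\times U_m)\times_{X_m}T^*X_m\longrightarrow T^*(X\times U_m)
\]
identifies the pull-back of $\Sing(B_m)$ with $S\times U_m$. Dividing by $\gm$, we obtain an isomorphism $\Sing(B_m)\simeq S_m$ over $X_m$. Under it, $\CC(B_m)$ is $(-1)^m$ times the cycle $(\CC(B)\times U_m)/\gm$. For large $m$, the latter cycle represents the equivariant class of $\CC(B)$. It remains to apply theorem \ref{thm:ann} to the complex $B_m$ on the smooth variety $X_m$ and to the class $u^a$.
\end{proof}

\begin{cor}\label{cor:trivial}
Let $Y$ be a smooth variety with trivial action and let $B\in\der_{\gm}(Y)$ be torsion. Then $\CC(B)=0$ as a cycle, and $\chi(B_y)=0$ for every $y\in Y$.
\end{cor}

\begin{proof}
The module $H^{\gm}_*(\Sing(B))=H_*(\Sing(B))[u]$ has no $u$-torsion, so the class of $\CC(B)$ is zero. The top homology group of $\Sing(B)$ has the irreducible components as a basis. Hence the cycle itself is zero. The second assertion is the first one for the restriction of $B$ to the point $y$.
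\end{proof}

\section{The localization formula}

We now complete the proof of theorem \ref{thm:main}. We then compute some characteristic cycles with it, and explain why assertion (4) is limited to the components of $S_Y$.

\subsection{The proof of the localization theorem}
By remark \ref{rmk:reduction}, we assume that $A\in\der_{\gm}(X)$.

\begin{proof}[Proof of theorem \ref{thm:main}(2)]
The cones of $LA\to i^*A$ and $i^!A\to i^*A$ are torsion by lemma \ref{lem:compare}. Their characteristic cycles vanish by corollary \ref{cor:trivial}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(3)]
Put $\widetilde S=\Sing(A)\cup\Sing(i_*LA)$. By theorem \ref{thm:BS}(4) and \eqref{eq:split}, the part of $\Sing(i_*LA)$ over a component $Y$ is the vector bundle $N^\vee\times_Y\Sing(L_YA)$. Its fixed locus is $\Sing(L_YA)$, which lies in $S_Y$ by assertion (1). So the fixed locus of $\widetilde S$ is the disjoint union of the $S_Y$.

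Let $B$ be the cone of the morphism $\alpha$ of lemma \ref{lem:compare}. It is torsion, its singular support lies in $\widetilde S$, and
\[
\CC(B)=\CC(i_*LA)-\CC(A)
\]
because the shift $[2a]$ is even. By proposition \ref{prop:torsion}, the classes of $\CC(A)$ and $\CC(i_*LA)$ agree in $H^{\gm}_*(\widetilde S)[u^{-1}]$. By lemma \ref{lem:loc}, this means that
\[
\loc_Y\CC(A)=\loc_Y\CC(i_*LA)\quad\text{in }H_*(S_Y)[u^{\pm1}]
\]
for every $Y$. Over $Y$, the cycle $\CC(i_*LA)$ is the pull-back of $\CC(L_YA)$ to the vector bundle $N^\vee$. By lemma \ref{lem:bundle}, the right-hand side is $\eu(N^\vee)^{-1}\cap\CC(L_YA)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(4)]
Choose a dense open subset $W^\circ$ of $W$ which meets no other component of $S_Y$, and on which the weight subbundles of $N^\vee$ are trivial. On $W^\circ$, we have $\eu(N^\vee)=(-1)^cw_1\cdots w_c\,u^c$. We restrict the identity (3) to $W^\circ$ and take its component in $H_{2\dim W}(W^\circ)[u^{\pm1}]=E[u^{\pm1}]$. The right-hand side gives
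\[
(-1)^cw_1\cdots w_c\cdot\varepsilon_W(\CC(A))\,u^{\dim W-d}.
\]
The left-hand side gives the multiplicity of $W$ in $\CC(L_YA)$ if $\dim W=d$, and zero otherwise. We conclude by (2).
\end{proof}

\subsection{The local index formula}
The next statement should be compared with example \ref{ex:curve}. It applies to a torus of any rank, by choosing a cocharacter with the same fixed points.

\begin{cor}\label{cor:index}
Let $y$ be an isolated fixed point, with tangent weights $w_1,\dots,w_n$. Let $A$ be monodromic and write $\CC(A)=\sum_Cm_C[C]$. Then
\[
\chi(A_y)=(-1)^nw_1\cdots w_n\sum_Cm_C\,\varepsilon_y(C),
\]
where $\varepsilon_y$ is the equivariant multiplicity at the origin of $T_y^*X$. In particular, the multiplicity of $T^*_yX$ in $\CC(A)$ is determined by $\chi(A_y)$ and by the characteristic cycle of $A_{\mid X\smallsetminus y}$.
\end{cor}

\begin{proof}
If $y$ is outside the support of $A$, both sides vanish. Otherwise this is theorem \ref{thm:main}(4) for $Y=\{y\}$. For the last assertion, note that $\varepsilon_y(T_y^*X)=(-1)^n/(w_1\cdots w_n)$ is non-zero.
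\end{proof}

\begin{ex}
Let $\mathcal{G}$ be any lisse sheaf on $\gm$, of rank $r$ and with Swan conductor $s$ at $0$, extended by zero to $\aff^1$. Let $a_1,\dots,a_n$ be positive integers prime to $p$, and let $A$ be the pull-back of $\mathcal{G}$ under $x_1^{a_1}\cdots x_n^{a_n}\colon\aff^n\to\aff^1$. For $I\subset\{1,\dots,n\}$, let $D_I$ be the subspace where $x_j=0$ for $j\in I$. We claim that
\[
\CC(A)=(-1)^n\sum_Im_I\,[T^*_{D_I}\aff^n],\qquad m_I=r+s\sum_{j\in I}a_j.
\]
For $n=1$, this is the formula for a curve. Let $n\ge2$. Away from the origin, the invertible coordinates can be absorbed \'etale locally into a vanishing one. So by induction only the multiplicity of $T_0^*\aff^n$ is unknown. Choose non-zero weights with $\sum a_jw_j=0$. Then $A$ is equivariant, $A_0=0$, and $\varepsilon_0(T^*_{D_I}\aff^n)=(-1)^{|I|}/(w_1\cdots w_n)$. Corollary \ref{cor:index} gives $\sum_I(-1)^{|I|}m_I=0$. The claimed values satisfy this relation, which proves the claim.
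\end{ex}

\begin{ex}
Let $p>2$ and let $A$ be the extension by zero of $\mathcal{L}_\psi(x/z^p)$ to the $(x,z)$-plane. By \cite[Example 1.6]{Bei}, its singular support is the union of the zero section and of the non-Lagrangian plane $C$ spanned by $dx$ along $z=0$. The sheaf $A$ is equivariant for the weights $(p,1)$. The two components have equivariant multiplicities $1/p$ and $-1/p^2$, and the zero section occurs once in $\CC(A)$. Corollary \ref{cor:index} reads $1/p-m_C/p^2=0$. We find $m_C=p$, in agreement with the ramification theory of \cite{Sai17}.
\end{ex}

\subsection{Fixed components of excess dimension}
Theorem \ref{thm:main} determines the cycle $\CC(i_Y^*A)$ outside the components of $S_Y$ of dimension larger than $d$. Inside these components it cannot in general be recovered from $\CC(A)$.

\begin{prop}\label{prop:sharp}
Let $p>2$ and let $\gm$ act on $X=\aff^3$ with weights $(0,1,1)$. There is an equivariant complex $A$ such that $\CC(A)=0$ and $\chi(A_y)=p-2$ for a general $y\in X^0$. In particular, $\CC(i^*A)\ne0$.
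\end{prop}

\begin{proof}
On $M=\aff^1\times\pp^1$, with coordinates $(y,s)$, put $h=y-s^p$, and let $D$ be the smooth closed curve $h=0$. The functions $1/h$ and $s/h$ are regular on $M\smallsetminus D$. Let $G_1$ and $G_2$ be the extensions by zero of $\mathcal{L}_\psi(1/h)$ and $\mathcal{L}_\psi(s/h)$. Near a point of $D$ other than $o=(0,0)$, they are the pull-backs of one sheaf on $\aff^1$ under the smooth functions $h$ and $h/s$, both of which define $D$. So $\CC(G_1)-\CC(G_2)$ is a multiple of $[T^*_oM]$. We choose a complex $G_0$ supported at $o$ such that $G=G_0\oplus G_1\oplus G_2[1]$ has $\CC(G)=0$.

Let $s_0\ne0$ and consider the fiber $y=s_0^p$, with the coordinate $v=1/(s_0-s)$. There $1/h=v^p$ and $s/h=s_0v^p-v^{p-1}$. The Swan conductors of $G_1$ and $G_2$ at $v=\infty$ are therefore $1$ and $p-1$. By the Grothendieck--Ogg--Shafarevich formula, the Euler characteristic of $G$ on this fiber is $0-(2-p)=p-2$.

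Let $b\colon\widetilde X\to X$ be the blow-up of the line $X^0$, and let $\rho\colon\widetilde X\to M$ be its structure of a line bundle. The complex $A=b_*\rho^*G$ is equivariant. By proper base change, $\chi(A_y)=p-2$ for $y\in X^0$, $y\ne0$.

Let $C$ be the set of covectors of $X$ whose pull-back at some point of $\widetilde X$ lies in $\Sing(\rho^*G)$. We check that $\dim C\le3$. This is clear over $X\smallsetminus X^0$, and for the covectors conormal to $X^0$. Any other element of $C$ over $X^0$ has a non-zero $dy$-component. As $G$ is lisse outside $D$, it comes from a point $(y,s)\in D$, and it vanishes on the normal line indexed by $s$. Such covectors form a plane for each point of the curve $D$, which proves the bound. By the compatibility with proper direct images \cite{Abe,SXY}, the cycle $\CC(A)$ is supported on $C$, and its class in $H_6(C)$ is the direct image of $\CC(\rho^*G)=0$. Since $\dim C\le3$, we get $\CC(A)=0$.
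\end{proof}

\section{The equivariant Milnor formula}

Let $f\colon X\to\aff^1$ be invariant and let $A$ be monodromic. The section $df\colon X\to T^*X$ is equivariant, so the characteristic locus $K=df^{-1}(\Sing(A))$ is stable. The refined Gysin map gives a class $df^!\CC(A)\in\CH_0^{\gm}(K)$.

\begin{theorem}\label{thm:milnor}
If $y$ is an isolated point of $K\cap X^0$, then
\[
-\dt\Phi_f(A)_y=\varepsilon_y\big(df^!\CC(A)\big).
\]
\end{theorem}

When $y$ is isolated in $K$, the right-hand side is the intersection number of theorem \ref{thm:BS}(5). At the other extreme, the function $f=0$ gives back corollary \ref{cor:index}. Let $Y$ be the component of $X^0$ through $y$, and put $g=f_{\mid Y}$. We first move the left-hand side to $Y$.

\begin{lem}\label{lem:dimtot}
We have $\dt\Phi_f(A)_y=\dt\Phi_g(L_YA)_y$.
\end{lem}

\begin{proof}
Both sides are additive, so we may assume that $A$ is perverse and equivariant. By smooth base change along the action and the projection, the perverse sheaf $P=\Phi_f(A)[-1]$ is equivariant. The wild inertia group is a pro-$p$ group and $\operatorname{Aut}(P)$ is an $\ell$-adic Lie group, so wild inertia acts on $P$ through a finite quotient $\Gamma$.

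The break decomposition \cite[Chapter 1]{Kat} is given by orthogonal idempotents $\theta_r\in E[\Gamma]$, indexed by finitely many rational numbers $r\ge0$. They commute with the additive functor $L$ and with taking stalks. Hence
\[
\dt P_y=\sum_r(1+r)\,\chi\big((\theta_rP)_y\big),\qquad
\dt(LP)_y=\sum_r(1+r)\,\chi\big((L\theta_rP)_y\big).
\]
Each $\theta_rP$ is a direct summand of $P$, so it is equivariant. By lemma \ref{lem:compare} and corollary \ref{cor:trivial}, the two sums agree term by term. Finally, $L_YP\simeq\Phi_g(L_YA)[-1]$ by theorem \ref{thm:richarz}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:milnor}]
We have $K\cap Y=dg^{-1}(S_Y)$, and $\Sing(L_YA)\subset S_Y$. So $y$ is at most an isolated characteristic point of $g$ for $L_YA$. By lemma \ref{lem:dimtot} and the Milnor formula on $Y$,
\begin{equation}\label{eq:milnorY}
-\dt\Phi_f(A)_y=(\CC(L_YA),dg)_y.
\end{equation}

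The base change of $df\colon X\to T^*X$ to $T^*Y$ is $dg\colon Y\to T^*Y$. The normal bundles of these sections are $T^*X$ and $T^*Y$, so the excess bundle is $N^\vee$. Refined Gysin maps commute with proper direct images and satisfy the excess intersection formula \cite[Theorems 6.2 and 6.3]{Ful}. Therefore
\[
\loc_Y\big(df^!\CC(A)\big)=dg^!\big(\eu(N^\vee)\cap\loc_Y\CC(A)\big)\quad\text{in }\CH_*(K\cap Y)[u^{\pm1}].
\]
Write $\eu(N^\vee)\cap\loc_Y\CC(A)=\sum_j\gamma_ju^{j-d}$, with $\gamma_j\in\CH_j(S_Y)$. Since $dg^!$ lowers dimensions by $d$, only $\gamma_d$ contributes at the isolated point $y$. Thus $\varepsilon_y(df^!\CC(A))$ is the multiplicity of $y$ in $dg^!\gamma_d$.

The section $dg$ is locally defined by $d$ equations, and $dg(y)$ is isolated in its intersection with $S_Y$. Hence $S_Y$ has dimension at most $d$ in a neighborhood of $dg(y)$. On this neighborhood $\gamma_d$ is a well-defined cycle, and it equals $\CC(L_YA)$ by theorem \ref{thm:main}. So the multiplicity in question is the right-hand side of \eqref{eq:milnorY}.
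\end{proof}

\section{Appendix: Equivariant homology and equivariant multiplicities}

We follow \cite{EG98a,EG98b}. Put $U_m=\aff^{m+1}\smallsetminus0$, with the scaling action. For a $\gm$-variety $Z$, the quotient $Z_m=(Z\times U_m)/\gm$ is a Zariski locally trivial fibration over $\pp^m$ with fiber $Z$. One defines
\[
\CH^{\gm}_j(Z)=\CH_{j+m}(Z_m),\qquad H^{\gm}_j(Z)=H_{j+2m}(Z_m),
\]
for $m$ large with respect to $j$. A stable subvariety $C$ has the class $[C_m]$. Both theories are modules over the polynomial ring in $u$. The cycle class map commutes with proper direct images and with Chern classes. For the trivial action, the two groups are $\CH_*(Z)[u]$ and $H_*(Z)[u]$.

\begin{lem}\label{lem:loc}
Let $Z$ be a stable closed subset of a smooth $\gm$-variety, with fixed locus $Z^0$. The direct image maps
\[
\CH_*(Z^0)[u^{\pm1}]\longrightarrow\CH^{\gm}_*(Z)[u^{-1}],\qquad H_*(Z^0)[u^{\pm1}]\longrightarrow H^{\gm}_*(Z)[u^{-1}]
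\]
are isomorphisms.
\end{lem}

\begin{proof}
The first assertion is \cite[Theorem 1]{EG98b}. The second follows from the long exact sequence of $Z^0\subset Z$, since $u$ is nilpotent on $Z\smallsetminus Z^0$ by lemma \ref{lem:torsion}(2).
\end{proof}

We denote the inverse isomorphisms by $\loc$. They are compatible with the cycle class map and with equivariant closed immersions. When $Z$ lies in $X$ or in $T^*X$, we write $\loc_Y$ for the part of $\loc$ over the component $Y$ of $X^0$.

\begin{lem}\label{lem:bundle}
Let $C$ be an integral variety with trivial action, and let $V$ be an equivariant vector bundle on $C$ with non-zero weights $v_1,\dots,v_c$. Its top Chern class $\eu(V)$ acts invertibly once $u$ is inverted, and $\loc[V]=\eu(V)^{-1}\cap[C]$.
\end{lem}

\begin{proof}
The class $\eu(V)$ is the sum of $v_1\cdots v_c\,u^c$ and a nilpotent class. The zero section $z\colon C\to V$ is the zero locus of the tautological section of the pull-back of $V$, so $z_*[C]=\eu(V)\cap[V]$. We conclude by the projection formula.
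\end{proof}

\begin{defn}
Let $Z$ be as in lemma \ref{lem:loc} and let $\gamma\in\CH_r^{\gm}(Z)$. Write $\loc\gamma=\sum_j\gamma_ju^{j-r}$, with $\gamma_j\in\CH_j(Z^0)$. For an irreducible component $W$ of $Z^0$, the \textit{equivariant multiplicity} $\varepsilon_W(\gamma)\in\mathbb{Q}$ is the coefficient of $[W]$ in $\gamma_{\dim W}$.
\end{defn}

This coefficient is well defined, because $W$ lies in no larger subvariety of $Z^0$. When $W$ is a point, it is the multiplicity studied in \cite[\S4]{Bri}. Let $C\subset Z$ be a stable subvariety. If $C$ does not contain $W$, then $\varepsilon_W(C)=0$. If $C$ contains $W$ and is smooth at its general points, with normal weights $v_1,\dots,v_c$, the self-intersection formula gives $\varepsilon_W(C)=1/(v_1\cdots v_c)$.

\end{document}
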